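\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Mbar}{{\overline{M}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ed}{\operatorname{Ed}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}

\title[A converse to the Invariance Theorem]
{Invariance of tautological equations:\\ the converse in the Chow ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

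\begin{document}

\begin{abstract}
We prove a converse to Y.-P.~Lee's Invariance Theorem in the Chow ring.
A tautological class on $\Mbar_{g,n}$ of codimension $k<3g-3+n$ which is
killed by the invariance operators is zero, provided that $g\ge 3k$ or
$n\ge 2k+2$. In each codimension, Invariance Conjecture~2 therefore has only
finitely many exceptions. We also show that for $g\ge 3k$ all tautological
equations are induced from the boundary. For this last statement the bound
is sharp.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

In \cite{L1}, Y.-P.~Lee defined a sequence of operations on decorated graphs
and made three conjectures about them. The first became the Invariance Theorem
of \cite{L2}: the operations descend to linear maps
\[
 \mathfrak{r}_l: R^k(\Mbar_{g,n})\to R^{k+l-1}(\Mbar^{\bullet}_{g-1,n+2}),
 \qquad l\ge 1,
\]
where $\bullet$ allows the curves to be disconnected. In other words, every
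tautological equation is \emph{invariant}, that is, killed by all
$\mathfrak{r}_l$. Invariance Conjecture~2 is the converse: an invariant class
of codimension $k<3g-3+n$ is zero. The subject of this paper is that converse,
in the Chow ring.

The conjecture holds for $g\le 1$ \cite{Ke,Pe} and in four cases of genus two
and three listed in \cite{L1}. Faber, Shadrin and Zvonkine \cite{FSZ}, and
independently Pandharipande and Lee, identified $\mathfrak{r}_1$ with
restriction to the boundary. It follows that some bound on $k$ is necessary,
because $\lambda_g\lambda_{g-1}$ is a nonzero invariant class on $\Mbar_g$.
The form of Lee's algorithm studied in \cite{FSZ} also fails in general, since
its correctness is equivalent to the Gorenstein property, which was disproved
in \cite{PT,C}.

In \emph{cohomology}, Arbarello and Cornalba \cite{AC} showed that restriction
to the boundary is injective for $2k\le 2g-3+n$ and $g>0$; see also \cite{T}
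for large $n$. These arguments are topological, and they give no information
on homologically trivial cycles. Such cycles are expected to occur in the
tautological ring: the cohomological relation on $\Mbar_{2,14}$ found in
\cite{CK} is believed to be nonzero in Chow \cite{Ko}. The closest Chow result
in all genera that we know is due to Arcara and Lee \cite{AL}. They deduce from
the Invariance Theorem that the $\kappa$, $\psi$ monomials of degree at most
$g/3$ are independent \emph{modulo} the tautological boundary classes.

Our main result (Theorem~\ref{t:main}) is that, for $0<k<3g-3+n$, the map
$\mathfrak{r}_1$ is injective on the whole tautological Chow group
$R^k(\Mbar_{g,n})$ as soon as
\[
 g\ge 3k \qquad\text{or}\qquad n\ge 2k+2 .
\]
In this range a combination of decorated graphs is a tautological equation
\emph{if and only if} it is invariant. The proof also shows
(Theorem~\ref{t:gen}) that no new tautological equation of codimension $k$
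appears in genus $g\ge 3k$, whereas one does appear in genus $3k-1$.
We do not reach the full range of Arbarello and Cornalba. In Chow, the part of
it with $g<3k$ and $n\le 2k+1$ is left open.

The difficulty is that strata of small codimension have factors of small
genus, whose Chow relations are unknown. We avoid them by constructing
operators which factor through restriction to the boundary, and which are
invertible whatever these relations may be.

The paper is arranged as follows. Section~\ref{s:1} fixes notation.
Section~\ref{s:2} constructs the operator for large genus; its eigenvalues
count certain subgraphs. Section~\ref{s:3} collects facts on curves with light
marked points. They are used in Section~\ref{s:4}, together with the
decomposition theorem, to construct the operator for large $n$.
The main results are deduced in Section~\ref{s:5}. The intersection numbers
needed in Section~\ref{s:2} are computed in the Appendix.

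\section{Tautological classes and invariance} \label{s:1}

\subsection{Preliminaries on decorated graphs}
We work over $\mathbb{C}$, with rational coefficients. Let
$\cM=\prod_c\Mbar_{g_c,n_c}$ be a finite product of moduli spaces. A stable
graph $\Gamma$ of $\cM$ has one connected component for each factor. Write
$\Ed(\Gamma)$ for its set of edges and $\xi_\Gamma:\Mbar_\Gamma\to\cM$ for the
gluing map. Let $\QQ[\Gamma]$ be the free polynomial ring on the symbols
$\kappa_l(v)$, $l\ge1$, for the vertices and $\psi_h$ for the half-edges and
legs. We use the $\kappa$-classes of Arbarello and Cornalba, which are additive
under gluing.

A \emph{formal class} $x\in S^k(\cM)$ assigns to each $\Gamma$ a polynomial
$x_\Gamma\in\QQ[\Gamma]$ of degree $k-|\Ed(\Gamma)|$, compatibly with
isomorphisms. The image of
\[
 q:S^k(\cM)\to A^k(\cM),\qquad
 q(x)=\sum_\Gamma \frac{1}{|\Aut\Gamma|}\,\xi_{\Gamma*}x_\Gamma ,
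\]
is $R^k(\cM)$. The elements of $\ker q$ are the \emph{tautological equations}.

For a stable graph $A$, the space $\Mbar_A$ is again a product of moduli
spaces. Its stable graphs are the graphs $\Gamma$ with a contraction
$f:\Gamma\to A$, the edges of $A$ being regarded as pairs of legs. The formulas
of \cite[Appendix~A]{GP} lift push-forward and pull-back to formal classes:
\begin{align}
 (\xi_{A*}y)_\Gamma&=\sum_{f:\Gamma\to A}y_{(\Gamma,f)}, \label{e:push}\\
 (\xi_A^*x)_{(\Gamma,f)}&=\sum_{F\subset \Ed(A)} x_{\Gamma/F}
   \prod_{e\in \Ed(A)\setminus F}(-\psi_e-\psi'_e). \label{e:pull}
\end{align}
Here $\psi_e,\psi_e'$ belong to the two halves of $e$. A $\kappa$-class at a
vertex of $\Gamma/F$ stands for the sum of the $\kappa$-classes at the vertices
above it.

\subsection{Invariant classes}
Put
\[
 \gamma_l(\psi,\psi'):=\frac{\psi^l-(-\psi')^l}{\psi+\psi'} .
\]
By \cite[Section~3]{FSZ}, the components of $\mathfrak{r}_l(E)$ are
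$-\frac12\gamma_l\cdot\xi_A^*E$, where $A$ runs over the graphs with one
oriented edge. Since $\gamma_1=1$, a class $E$ is invariant if and only if
$\mathfrak{r}_1E=0$, if and only if $\xi_A^*E=0$ whenever $A$ has an edge.
In cohomology such classes are called minimal \cite{PZ}.

\begin{lemma} \label{l:bd}
Let $E$ be invariant, $f:Y\to\Mbar_{g,n}$ a morphism, and $y$ a cycle on $Y$
whose support maps to the boundary. Then $f^*E\cap y=0$.
\end{lemma}

\begin{proof}
Each component of $y$ has a finite cover on which $f$ factors through a gluing
map. Apply the projection formula.
\end{proof}

\section{Operators in large genus} \label{s:2}

\subsection{The order of a formal class}
For an oriented edge, the polynomials $\gamma_i(\psi,\psi')\psi'^j$ with
$i\ge1$, $j\ge0$ form a basis of $\QQ[\psi,\psi']$, and
\begin{equation} \label{e:edge}
 (\psi+\psi')\,\gamma_i\,\psi'^j=\psi^i\psi'^j-(-1)^i\psi'^{\,i+j}.
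\end{equation}
Taking this basis on the edges and monomials elsewhere gives a basis of
$\QQ[\Gamma]$. The \emph{order} of a basis element is the sum of the following
contributions:
\begin{itemize}
\item $3$ for each factor $\kappa_l(v)$;
\item $2$ for each leg carrying a positive power of $\psi$;
\item $2$ for each edge with $j=0$, and $4$ for each edge with $j>0$.
\end{itemize}
This defines increasing filtrations of $\QQ[\Gamma]$ and of $S^k(\cM)$.
We have $\gamma_l(\psi',\psi)=\pm\gamma_l(\psi,\psi')$ and, for $i,j\ge1$,
\[
 \gamma_i(\psi,\psi')\psi'^j-\gamma_j(\psi',\psi)\psi^i
 =(-1)^j\gamma_{i+j}(\psi,\psi').
\]
So the filtration does not depend on the orientations, and neither do the lines
spanned by the basis elements in $\gr\QQ[\Gamma]$. These lines are indexed by
the \emph{labellings} of $\Gamma$. A labelling gives a $\kappa$-monomial to
each vertex and an exponent to each leg. To an edge it gives either one integer
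$l\ge1$, standing for $\gamma_l$ (a \emph{simple} edge), or positive integers
$i,j$ on its two halves. Note that
\[
 \gr S(\cM)=\bigoplus_\Gamma(\gr\QQ[\Gamma])^{\Aut\Gamma}.
\]
By \eqref{e:pull} and \eqref{e:edge}, \emph{the pull-back $\xi_A^*$ does not
increase the order}.

\subsection{Test classes}
Let $M$ be a monomial in the $\kappa$- and $\psi$-classes of $\cM$, viewed as a
formal class on the graph without edges. A class $t\in A^*(\cM)$
\emph{detects} $M$ if
\[
 \int_\cM t\cdot q(y)=\text{the coefficient of $M$ in $y$}
\]
for all formal classes $y$ of order at most $\ord M$. In particular $t$ kills
all classes of smaller order. A point detects $1$. If $t$ and $t'$ detect $M$
and $M'$, then $t\times t'$ detects $M\otimes M'$. Indeed, a product of basis
elements survives only if their orders are at least $\ord M$ and $\ord M'$
respectively.

Put $c(0)=0$, $c(1)=c(2)=2$ and $c(l)=l+1$ for $l\ge3$. The \emph{cost} of
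$M=\prod_a\kappa_{l_a}\prod_h\psi_h^{m_h}$ is $\sum_a(l_a+2)+\sum_hc(m_h)$.
The idea in the next proof, of spreading the factors of a monomial over
different components, is taken from \cite{AL}.

\begin{lemma} \label{l:test}
A monomial $M$ on $\Mbar_{g,n}$ of cost at most $g$ is detected by some class
$t$. If $M\ne1$, then $t$ can be chosen with support on the boundary.
\end{lemma}

\begin{proof}
Form a star-shaped graph $A$ as follows. Each factor $\kappa_l$ of $M$ gives an
outer vertex of genus $l+2$. Each leg $h$ with $m_h>0$ gives an outer vertex of
genus $c(m_h)$ carrying $h$. The center takes the remaining genus and legs.
If the center is rational and bivalent, suppress it. If it is rational and
univalent, the lemma is a case of Proposition~\ref{p:A} in the Appendix.

By the same proposition, each factor of $M$ is detected on its own vertex by a
class supported on the boundary. Put a point class on the center. The product
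$t'$ of these classes detects the corresponding monomial $M'$ on $\Mbar_A$.
Hence, for $y$ of order at most $\ord M$, the integral
$\int\xi_{A*}t'\cdot q(y)$ is the coefficient of $M'$ in $\xi_A^*y$. As $M'$ has
no $\psi$-class at an edge of $A$, only the term $F=\Ed(A)$ of \eqref{e:pull}
contributes. It gives a fixed positive multiple of the coefficient of $M$ in
$y$.
\end{proof}

\subsection{Counting operators}

\begin{definition}
A \emph{pattern} $(A,T,M)$ consists of a stable graph $A$ of $\cM$, a nonempty
set $T$ of vertices, and a monomial $M=\prod_{v\in T}M_v$ in the symbols
attached to these vertices, such that
\begin{enumerate}
\item[(i)] the cost of $M_v$ is at most $g_v$;
\item[(ii)] each edge of $A$ has a half whose $\psi$-class divides $M$.
\end{enumerate}
\end{definition}

Orient each edge of $A$ so that its first half is as in (ii). Define
$\omega\in\QQ[A]$ by replacing in $M$, for each edge, the power $\psi^a$ at the
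first half by $-\gamma_a(\psi,\psi')$. Choose $t_v$ detecting $M_v$ as in
Lemma~\ref{l:test}. For $x\in S^k(\cM)$, let
\[
 \rho(x)\in S\Big(\prod_{v\notin T}\Mbar_{g_v,n_v}\Big)
\]
be obtained from $\xi_A^*x$ by applying $\int t_v\cdot q(\,\cdot\,)$ to each
factor $v\in T$. Define an endomorphism of $S^k(\cM)$ by
\begin{equation} \label{e:Phi}
 \Phi_{A,T,M}(x):=\xi_{A*}\big(\omega\cdot\rho(x)\big).
\end{equation}

An \emph{occurrence} of the pattern in a labelled graph $\Gamma$ is a
contraction $f:\Gamma\to A$ with three properties. No edge is contracted to a
vertex of $T$. The $\kappa$-monomials and the exponents of the legs at $T$ are
those of $M$. Each edge of $A$ is labelled by $\gamma_a\psi'^j$, where $a$ is
the exponent in $M$ of its first half, and $j$ is the exponent in $M$ of its
second half if that half lies on $T$; otherwise $j$ is arbitrary.

\begin{proposition} \label{p:count}
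The operator $\Phi_{A,T,M}$ preserves the order filtration. On $\gr S^k(\cM)$
it multiplies the component of each labelled graph by the number of occurrences
of the pattern in that graph.
\end{proposition}

\begin{proof}
Let $x$ have order at most $w$. The same then holds for $\xi_A^*x$. Hence
$\rho(x)$ has order at most $w-\ord M$, and modulo smaller order it is the
coefficient of $M$ in $\xi_A^*x$. By condition (ii), only the term
$F=\emptyset$ of \eqref{e:pull} contributes to this coefficient.
The map $y\mapsto\xi_{A*}(\omega y)$ raises the order by at most $\ord M$,
because an edge $\gamma_a\psi'^j$ has the same order as two legs
$\psi^a,\psi'^j$. So by \eqref{e:push}, modulo order less than $w$,
\[
 (\Phi_{A,T,M}x)_\Gamma\equiv\sum_f\ \omega\cdot
 [M]\Big(x_\Gamma\prod_{e\in\Ed(A)}(-\psi_e-\psi_e')\Big).
\]
Here $f:\Gamma\to A$ contracts no edge to a vertex of $T$, and $[M]$ takes the
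coefficient of $M$ with respect to the variables attached to $T$.
The last term of \eqref{e:edge} is free of $\psi$, so it does not contribute to
$[M]$. The summand of $f$ is therefore the projection of $x_\Gamma$ onto those
basis elements for which $f$ is an occurrence.
\end{proof}

\subsection{Existence of patterns}

\begin{lemma} \label{l:hall}
Let $\Gamma$ be a connected labelled graph of genus $g$ and codimension $k$.
If $3k\le g$, then some pattern occurs in $\Gamma$.
\end{lemma}

\begin{proof}
Call an edge \emph{bare} if it is simple with $l=1$. Let $V$ be the set of
vertices and $e$ the number of edges. For $U\subset V$, let $e_1(U)$ be the
number of bare edges meeting $U$, and put $e_1=e_1(V)$.

Let $d_v$ be the cost of the $\kappa$-monomial and the legs at $v$, increased
as follows. An edge labelled $(i,j)$ adds $c(i)$ and $c(j)$ at its respective
ends. A simple edge with $l\ge2$ adds $c(l)$ at both ends. We have
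\begin{gather*}
 l+2\le 3l,\qquad c(l)\le 3l,\qquad c(i)+c(j)+1\le 3(i+j),\\
 2c(l)+1\le 3l\quad\text{for } l\ge2 .
\end{gather*}
Summing gives $\sum d_v+(e-e_1)\le 3(k-e_1)$. Put
$b_v=\lfloor (g_v-d_v)/2\rfloor$, which may be negative, and
$b(U)=\sum_{v\in U}b_v$. Since $\sum(g_v-1)=g-1-e$,
\[
 2b(V)\ge g-1-e-\sum d_v\ge g-1-3k+2e_1\ge 2e_1-1 .
\]
Thus $b(V)\ge e_1(V)$. Let $T$ be a minimal nonempty set with
$b(T)\ge e_1(T)$. For nonempty $U\subset T$, minimality gives
\[
 b(U)=b(T)-b(T\setminus U)\ge e_1(T)-e_1(T\setminus U).
\]
The right side is the number of bare edges which meet $U$ but not
$T\setminus U$. In particular $b_v\ge0$ on $T$. By Hall's marriage theorem, the
bare edges meeting $T$ can be assigned to their ends in $T$ so that $v$
receives at most $b_v$ of them.

Let $A$ be obtained by contracting the edges which do not meet $T$. Let $M$
have the $\kappa$-monomials, the leg exponents and the exponents $i,j$ which
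the labelling places on $T$. For each simple edge of $A$, put $\psi^l$ on one
half lying on $T$, using the assigned end if the edge is bare. The cost of
$M_v$ is at most $d_v+2b_v\le g_v$. So $(A,T,M)$ is a pattern, and
$\Gamma\to A$ is an occurrence.
\end{proof}

\begin{proposition} \label{p:Phi}
Let $\Phi$ be the sum of the operators \eqref{e:Phi} over the finitely many
patterns with $\deg M\le k$. If $3k<\sum_c(g_c+1)$, then $\Phi$ is an
automorphism of $S^k(\cM)$, and $\Phi(\ker q)=\ker q$.
\end{proposition}

\begin{proof}
A labelled graph of codimension $k$ has a component whose codimension $k_c$
satisfies $3k_c\le g_c$. By Lemma~\ref{l:hall} and Proposition~\ref{p:count},
all eigenvalues of $\gr\Phi$ are positive. The class $q\rho(x)$ is the
push-forward of $\prod t_v\cdot\xi_A^*q(x)$ along a projection. So $\Phi$ maps
the finite dimensional space $\ker q$ into itself, hence onto itself.
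\end{proof}

\section{Curves with light points} \label{s:3}

\subsection{Preliminaries on weighted curves}
Let $X_{g,H,N}$ be Hassett's smooth moduli stack \cite{H} of curves of genus
$g$ with a set $H$ of points of weight one and a set $N$ of points of very
small weight. The latter points are called \emph{light}, and they may coincide
with each other. The map $\pi_j$ forgetting a light point $j$ is the universal
curve; $\pi_J$ forgets a set $J$. For $N\neq\emptyset$, the Losev--Manin space
$L_N=X_{0,\{0,\infty\},N}$ \cite{LM} parametrizes chains of rational curves.
It is a smooth projective toric variety.

In this section and the next, $g\ge1$, $B=\Mbar_{g,1}$, and
$X_N=X_{g,\{p\},N}$. Let $\Gamma$ be a stable graph of $B$. Its edges and its
leg will be called \emph{sites}. A \emph{placement} $\phi$ distributes $N$ into
subsets $N_v$ and $N_s$ on the vertices and the sites. Inserting a chain at
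each occupied site defines
\[
 \iota_\phi: X_\phi:=\prod_vX_{g_v,H_v,N_v}\times
 \prod_{N_s\ne\emptyset}L_{N_s}\longrightarrow X_N ,
\]
where $H_v$ is the set of half-edges and legs at $v$.

For $h\in H_v$ and nonempty $U\subset N_v$, let $D_{h,U}\subset X_\phi$ be the
divisor where the points of $U$ have moved onto a chain at $h$. Let
$\bar\psi_h$ be the pull-back of $\psi_h$ from $\Mbar_\Gamma$. For $j\in N_v$,
let $\ev_j$ be the map to the universal curve over $\Mbar_{g_v,H_v}$, whose
sections are denoted $p_h$. The usual comparison formulas read
\begin{equation} \label{e:comp}
 \psi_h=\bar\psi_h+\sum_UD_{h,U},\qquad
 \ev_j^*[p_h]=\sum_{U\ni j}D_{h,U}.
\end{equation}

\begin{definition}
A \emph{generator} is a class
$\iota_{\phi*}(z\cdot\mu\cdot\alpha\cdot\prod_{j\in I'}\eta_j)$, given with
this presentation, where
\begin{enumerate}
\item[(i)] $z\in\bigotimes_sA^*(L_{N_s})$;
\item[(ii)] $\mu$ is a $\kappa$, $\psi$ monomial pulled back from
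$\Mbar_\Gamma$;
\item[(iii)] $\alpha$ is a monomial in the cotangent classes $K_i$ and the
diagonals $\Delta_{ij}$ of light points on the vertices; the set of points
which occur in it is denoted $I(\alpha)$;
\item[(iv)] $I'$ is a set of points on the vertices, disjoint from $I(\alpha)$,
and $\eta_j$ is a class of the form $\ev_j^*([p_h]-[p_{h'}])$.
\end{enumerate}
The points of $I(\alpha)\cup I'$ are \emph{decorated}. The generator is
\emph{plain} if $\mu=\alpha=1$ and $I'=\emptyset$. Its \emph{level} is the
triple
\[
 \big(\,|\Ed(\Gamma)|,\ -|I(\alpha)|,\ 2\deg\mu+|I'|\,\big),
\]
and levels are ordered lexicographically. Let $\cR^k\subset A^k(X_N)$ be the
span of the generators of codimension $k$.
\end{definition}

Generators obey the following rules.
\begin{enumerate}
\item[(R1)] On $D_{h,U}$, a class $K_i$ or $\Delta_{ij}$ with an index in $U$
becomes zero or a class on the chain. A class $\eta_j$ with $j\in U$ becomes
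$0$ or $\pm\bar\psi_h$. The other decorations keep their form. So \emph{moving
a decorated point to a site raises the level}.
\item[(R2)] The pull-back $\pi_j^*$ is the sum over the positions of $j$ on the
vertices and occupied sites. The decorations keep their form, and $j$ is not
decorated.
\item[(R3)] The product with a plain generator is given by the excess
intersection formula, as a sum over common degenerations. The excess factors
are cotangent classes at nodes. They are classes on chains, or are expanded by
\eqref{e:comp}.
\item[(R4)] If $j$ is on a site, $\pi_{j*}$ changes only $\phi$ and $z$. If $j$
is on a vertex and $j\notin I(\alpha)$, it gives zero, since $\eta_j$ has
degree zero on the fibers. If $j\in I(\alpha)$, it either removes a diagonal
$\Delta_{ij}$ and identifies $j$ with $i$, using
$\Delta_{ij}^2=-K_i\Delta_{ij}$, or turns $K_j^a$ into the class $\kappa_{a-1}$
from $\Mbar_\Gamma$. In both cases the level rises.
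\end{enumerate}

Let $n=|N|+1$, and let $r:\Mbar_{g,n}\to X_N$ be the reduction morphism.

\begin{lemma} \label{l:r}
We have $r_*R^k(\Mbar_{g,n})\subset\cR^k$. If $E$ is invariant, then
$r^*r_*E=E$, and $f^*(r_*E)\cap y=0$ for every $f:Y\to X_N$ and every cycle $y$
lying over the locus of singular curves.
\end{lemma}

\begin{proof}
Consider a decorated stratum of $\Mbar_{g,n}$, and a vertex which is not
contracted by $r$. Its $\kappa$- and $\psi$-classes agree, up to tautological
boundary classes, with pull-backs of polynomials in the $K_i$ and in classes of
type (i) or (ii). By induction on the degree of the decoration, we may assume
that it is such a pull-back. Then $r_*$ integrates over the contracted rational
tails and replaces each of them by a product of diagonals. This proves the
first claim.

For any $y$ we have $f^*(r_*E)\cap y=r'_*(E\cap r^!y)$, where $r'$ is the base
change of $r$. If $y$ lies over singular curves, this vanishes by
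Lemma~\ref{l:bd}. If $f=r$ and $y=[\Mbar_{g,n}]$, then $r^!y$ is the diagonal
plus a cycle lying over the boundary, and Lemma~\ref{l:bd} gives $r^*r_*E=E$.
\end{proof}

\subsection{Homology of the fibers}
Let $b\in B$ be a curve $C$ with dual graph $\Gamma$ and normalized components
$C_v$. Let $F_N$ be the fiber of $X_N\to B$ over $b$. Put
\[
 \widetilde\cP(N):=\bigoplus_\phi\bigotimes_sA^*(L_{N_s}),
\]
the space of formal plain generators on $\Gamma$. Restricting $\iota_\phi$ to
the fibers defines a map $\widetilde\cP(N)\to H_*(F_N)$. Let $\cP(N)$ be its
image. If $\tau$ is plain and $j$ is on a vertex, \eqref{e:comp} expands
$\eta_j\tau$ as an element of $\widetilde\cP(N)$. For $I\subset N$, let
$\cP_I(N)\subset H_*(F_N)$ be spanned by the classes
\[
 \prod_{i\in I}\ev_i^*u_i\cap\pi_I^*\tau,\qquad
 u_i\in H^1(C),\quad \tau\in\cP(N\setminus I).
\]

The Borel--Moore group $H_m$ of a variety has weights at least $-m$. We say
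that its graded piece of weight $-m+\delta$ has \emph{defect} $\delta$, and we
call the part of defect zero \emph{pure}.

\begin{lemma} \label{l:fiber}
\emph{(i)} The kernel of $\widetilde\cP(N)\to\cP(N)$ is spanned by the elements
$\eta_j\tau$.

\emph{(ii)} The pure part of $H_*(F_N)$ is $\sum_I\cP_I(N)$.

\emph{(iii)} $\pi_{j*}(\ev_j^*u\cap\tau)=0$ for $u\in H^1(C)$ and
$\tau\in\cP(N)$.
\end{lemma}

\begin{proof}
Let $C_v^\circ$ be $C_v$ minus its special points, of which there is at least
one. The fiber $F_N$ is stratified by the varieties
$O_\phi=\prod_v(C_v^\circ)^{N_v}\times\prod_sL_{N_s}$. The pure homology of
$C_v^\circ$ is spanned by the fundamental class and $H_1(C_v)$. The rest has
defect one, and is spanned by arcs joining two punctures.

Adjoin the strata one at a time, so that $F''=F'\sqcup O_\phi$ with $F'$ closed.
With the defect as a subscript, there is an exact sequence
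\[
 H_*(O_\phi)_1\to H_*(F')_0\to H_*(F'')_0\to H_*(O_\phi)_0\to0 .
\]
By the K\"unneth formula, a basis of $H_*(O_\phi)_0$ lifts to classes
$\prod_{i\in I}\ev_i^*u_i\cap\tau$. Here $\tau$ is plain with placement $\phi$,
each $i\in I$ lies on a vertex $v$, and $u_i\in H^1(C_v)$. Such a class belongs
to $\cP_I(N)$, as one sees by lifting $u_i$ to a class on $C$ which vanishes on
the other normalized components. This proves (ii).

The group $H_*(O_\phi)_1$ is spanned by the same products with one arc
inserted, at a point $j\notin I$. The boundary of such a class is
$\pm\prod_{i\in I}\ev_i^*u_i\cap\eta_j\tau$. By exactness, these boundaries
generate all relations among the lifts. When $\eta_j\tau$ is expanded, the
terms in which a point of $I$ moves to a site vanish. So each generating
relation involves a single set $I$, and the case $I=\emptyset$ is (i).

For (iii), if $j$ is on a site then $\ev_j$ is constant. If $j$ is on a vertex,
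a class of degree one is integrated along fibers of real dimension two.
\end{proof}

\section{Operators for many marked points} \label{s:4}

\subsection{Boundary correspondences}
Let $J\subset N$ be nonempty and let $J'$ be a copy of $J$. Let $\zeta$ be a
plain generator of codimension $|J|$ on $X_{J\sqcup J'}$. Assume that its graph
has an edge, or that it places a point of $J$ on the leg. Pull $\zeta$ back to
$X_{N\sqcup J'}$ and define
\[
 \Theta_\zeta(x):=\pi_{J*}\big(\zeta\cdot\pi_{J'}^*x\big),
\]
where $J'$ is renamed $J$ at the end. This operator acts on $A^k(X_N)$ and on
$H_*(F_N)$. By (R1)--(R4) it preserves $\cR^k$ and $\cP(N)$. For $i\notin J$ it
commutes with $\pi_i^*$ and with multiplication by $\ev_i^*u$. For a subset
$N'\subset N$, we let $\Theta_\zeta$ act on $\cP(N')$ by the same formula if
$J\subset N'$, and by zero otherwise.

The support of $\zeta$ lies over the singular curves of $X_N$. So
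Lemma~\ref{l:r} gives
\begin{equation} \label{e:kill}
 \Theta_\zeta(r_*E)=0\qquad\text{for every invariant $E$.}
\end{equation}

A vector space on which the $\Theta_\zeta$ act is called \emph{unital} if some
noncommutative polynomial in them, without constant term, acts as the identity.
This property passes to submodules and quotients. It also passes to extensions:
if $a$ works for a submodule and $a'$ for the quotient, take
$1-(1-a)(1-a')$.

\subsection{Action on the fibers}
We use the decomposition theorem \cite{BBD}, and its description by
intersection forms due to de Cataldo and Migliorini \cite{dCM}. The
decomposition theorem was applied to tautological rings in \cite{PT}.

Let $\Sigma$ be a small smooth slice through $b$, transverse to the stratum of
$b$ and of dimension $|\Ed(\Gamma)|$. Then $X_\Sigma=X_N\times_B\Sigma$ is
smooth. We grade $H_*(F_N)=H^*_{F_N}(X_\Sigma)$ by the cohomological degree.
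Put
\[
 Q_b^m(N):=\operatorname{im}\big(H^m_{F_N}(X_\Sigma)\to H^m(F_N)\big).
\]
Thus $Q_b^*(N)$ is $H_*(F_N)$ modulo the radical of the intersection form
$\la\,,\ra$ of $X_\Sigma$.

\begin{lemma} \label{l:Q}
$Q_b^m(N)$ is unital if $C$ is singular or if $m<|N|$.
\end{lemma}

\begin{proof}
The source of the map has weights at least $m$, and the target has weights at
most $m$. By Lemma~\ref{l:fiber}(ii), $Q_b^m(N)$ is therefore the sum of the
images $Q_I$ of the spaces $\cP_I(N)$.

We use only operators $\Theta_\zeta$ whose graph is $\Gamma$. They preserve
each $\cP_I(N)$. This follows from the commutation rules if
$J\cap I=\emptyset$. If $j\in J\cap I$, then $\Theta_\zeta$ kills $\cP_I(N)$, by
the projection formula for $\pi_j$ and Lemma~\ref{l:fiber}(iii) applied to
$\zeta$. It is thus enough to find, for each $I$, a combination of these
operators which is the identity on $Q_I$.

Put $J=N\setminus I$ and $m'=m-|I|$. If $J=\emptyset$, then $Q_I=0$. Indeed,
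for singular $C$ the class of the point $b\in\Sigma$ restricts to zero, and for
smooth $C$ the space $\cP_N(N)$ has degree $|N|>m$.

Let $J\ne\emptyset$. By Lemma~\ref{l:fiber}(iii), $\cP(J)$ is orthogonal to
$\cP_U(J)$ for $U\ne\emptyset$. So the form is nondegenerate on the image of
$\cP(J)$ in $Q_b^*(J)$. Choose $a_\nu,a^\nu\in\widetilde\cP(J)$ which give a
basis of this image in degree $m'$ and the dual basis.

Let $\zeta_\nu\in\widetilde\cP(J\sqcup J')$ place $J$ according to $a^\nu$ and
$J'$ according to $a_\nu$, the two chains at each site being joined end to end.
It has codimension $|J|$, and it pushes forward to $a^\nu\times a_\nu$ on
$F_J\times F_{J'}$. Each of its terms is admissible. This is clear if $C$ is
singular. If $C$ is smooth, $a^\nu$ has real dimension $m'<2|J|$, so each of
its terms places a point on the leg.

The gluing map of $\Gamma$ has one branch through $b$ for each automorphism.
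Hence, for $x\in\cP(J)$ of degree $m'$,
\[
 \sum_\nu\Theta_{\zeta_\nu}(x)
 =\sum_{\sigma\in\Aut\Gamma}\sum_\nu\la x,\sigma a^\nu\ra\,\sigma a_\nu .
\]
The group $\Aut\Gamma$ preserves the form on $\widetilde\cP(J)$, so the right
side equals $|\Aut\Gamma|\,x$ in $Q_b^{m'}(J)$. The operator commutes with
$\pi_I^*$ and with the classes $\ev_i^*u_i$ for $i\in I$. It therefore acts on
$Q_I$ by the same nonzero scalar.
\end{proof}

Let $\cP^d(N)\subset\cP(N)$ be spanned by the plain generators which have
codimension $d$ in $X_N$.

\begin{proposition} \label{p:fiber}
If $2d<|N|$, then $\cP^d(N)$ is unital, for every $b\in B$.
\end{proposition}

\begin{proof}
Let $\cK$ be the derived push-forward of $\QQ$ along $X_\Sigma\to\Sigma$.
Pull-back, cup product and Gysin push-forward are defined on the level of
complexes over $\Sigma$. So each $\Theta_\zeta$ is an endomorphism of $\cK$, and
$\cP^d(N)$ is a submodule of $H^{2d}(i_b^!\cK)=H^{2d}_{F_N}(X_\Sigma)$.

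The map is topologically locally trivial over the strata $Z$ of $\Sigma$ given
by dual graphs. By the decomposition theorem,
\[
 \cK\cong\bigoplus_{Z,m}IC_{\overline Z}(\mathcal{L}_{Z,m})[-m],
\]
where $IC_{\overline Z}(\mathcal L)$ is normalized to be $\mathcal L$ in degree
zero on $Z$. Endomorphisms preserve the perverse filtration, and the
decomposition of each perverse cohomology sheaf by supports. Hence they act on
the local systems $\mathcal L_{Z,m}$, and $H^{2d}(i_b^!\cK)$ is an iterated
extension of the modules
\begin{equation} \label{e:pieces}
 H^{2d-m}\big(i_b^!\,IC_{\overline Z}(\mathcal L_{Z,m})\big).
\end{equation}
These vanish for $m>2d$, because $i_b^!$ is left exact. So we may assume
$m<|N|$.

The stalk of $\mathcal L_{Z,m}$ at $z\in Z$ is $Q_z^m(N)$. Indeed, restrict to
a slice transverse to $Z$ at $z$. The map $i_z^!\to i_z^*$ is the identity on
the summands supported at $z$. On the other summands it is zero in cohomology,
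by the support and cosupport conditions. By Lemma~\ref{l:Q}, some polynomial
without constant term acts as the identity on this stalk. It is then the
identity on $\mathcal L_{Z,m}$, on its intersection complex, and on
\eqref{e:pieces}.
\end{proof}

\subsection{Action on the Chow group}

\begin{proposition} \label{p:chow}
If $2k<|N|$, then $\cR^k$ is unital.
\end{proposition}

\begin{proof}
Filter $\cR^k$ by the spans of the generators of at least a given level.
Only finitely many levels occur. Fix a graph $\Gamma$, a set $I$ of decorated
points with their vertices, and a decoration $\beta=\mu\alpha\prod\eta_j$.
Regard $\beta$ as a class on $Y=\prod_vX_{g_v,H_v,I_v}$. The generators with
these data are written $\beta\tau$, with
$\tau\in\widetilde\cP(N\setminus I)$ of codimension $d=k-\deg\beta$.
We claim that, modulo generators of higher level,
\begin{enumerate}
\item[(a)] $\beta\tau$ depends only on the image of $\tau$ in
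$\cP^d(N\setminus I)$;
\item[(b)] $\Theta_\zeta(\beta\tau)\equiv\beta\,\Theta_\zeta(\tau)$.
\end{enumerate}

For (a), Lemma~\ref{l:fiber}(i) reduces us to $\tau=\eta_j\tau_0$. Adding the
factor $\eta_j$ to the decoration of $\beta\tau_0$ gives a generator of higher
level. Expand this factor by \eqref{e:comp}. The terms with $U\cap I=\emptyset$
add up to $\beta\tau$, and the others have higher level by (R1).

For (b), compute $\zeta\cdot\pi_{J'}^*(\beta\tau)$ by (R2) and (R3), keeping
$\beta$ aside as a class pulled back from $Y$. A term has higher level if its
graph has more edges, if it has acquired a factor $\bar\psi_h$, or if a point
of $I$ has moved to a site. By (R4), $\pi_{J*}$ does not lower the level. The
remaining terms are $\beta$ times plain generators in the other points. If $J$
meets $I$, then (R4) kills them or raises their level, in agreement with (b).

If $J\cap I=\emptyset$, the remaining terms push forward to $\beta\tau'$, for
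some $\tau'$ independent of $\beta$. In this case $\Theta_\zeta$ is a
correspondence relative to $X_I$, and the computation takes place over $Y$.
Omit $\beta$ and specialize to a general point of $Y$. The fiber of
$X_N\to X_I$ there is $F_{N\setminus I}$. All the discarded terms specialize
to zero, so $\tau'=\Theta_\zeta(\tau)$ in $\cP^d(N\setminus I)$. This proves (b).

By (a) and (b), the filtration consists of submodules, and each graded piece is
a quotient of a finite sum of modules $\cP^d(N\setminus I)$. Each factor
$K_i$, $\Delta_{ij}$ or $\eta_j$ involves at most two points, so
$|I|\le2\deg\beta$. Therefore
\[
 2d\le 2k-|I|<|N\setminus I| ,
\]
and Proposition~\ref{p:fiber} applies to every graded piece.
\end{proof}

\section{The converse of the Invariance Theorem} \label{s:5}

\subsection{Proof of the converse}

\begin{theorem} \label{t:main}
Let $0<k<3g-3+n$, and suppose that $g\ge3k$ or $n\ge2k+2$. Then
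\[
 \mathfrak{r}_1:R^k(\Mbar_{g,n})\to R^k(\Mbar^\bullet_{g-1,n+2})
\]
is injective on the tautological Chow group. In particular, Invariance
Conjecture~2 of \cite{L1} holds for $(g,n,k)$.
\end{theorem}

\begin{proof}
Let $E=q(x)$ be invariant.

Suppose $g\ge3k$, and consider a pattern $(A,T,M)$. If $A$ has an edge, then
$\xi_A^*E=0$, and so $q\rho(x)=0$. If $A$ has no edge, then $\rho(x)$ is the
number $\int t\cdot E$. It vanishes for degree reasons unless $\deg M=k$. In
that case $t$ is supported on the boundary, and the number vanishes by
Lemma~\ref{l:bd}. Hence $\Phi(x)\in\ker q$. By Proposition~\ref{p:Phi},
$x\in\ker q$.

Suppose $n\ge2k+2$ and $g\ge1$. Then $|N|=n-1>2k$. By Lemma~\ref{l:r} and
Proposition~\ref{p:chow}, the class $r_*E$ is fixed by a polynomial without
constant term in the $\Theta_\zeta$. By \eqref{e:kill} it is zero. Hence
$E=r^*r_*E=0$.

For $g=0$, the Chow ring is generated by boundary divisors and satisfies
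Poincar\'e duality \cite{Ke}, so an invariant class of codimension less than
$n-3$ is zero.
\end{proof}

\subsection{Some applications}
Let $A$ be a stable graph, and let $y$ be a tautological equation on the
product of some of the factors of $\Mbar_A$. For $\omega\in\QQ[A]$, we say that
the equation $\xi_{A*}(\omega\cdot y)$ is \emph{induced} from $y$.

\begin{theorem} \label{t:gen}
For all $g$, $n$ and $k$, every tautological equation of codimension $k$ on
$\Mbar_{g,n}$ is a sum of equations induced from equations of codimension
$k'\le k$ on products $\prod_v\Mbar_{g_v,n_v}$ with
\[
 \sum_v(g_v+1)\le 3k' .
\]
In particular, for $g\ge3k$ all equations are induced from the boundary.
\end{theorem}

\begin{proof}
We prove this for every product $\cM$, by induction on $\sum(2g_c-2+n_c)$.
If $\sum(g_c+1)\le3k$, there is nothing to show. Otherwise,
Proposition~\ref{p:Phi} writes a given equation as $\Phi(x)$ with
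$x\in\ker q$. By \eqref{e:Phi} it is a sum of equations induced from the
equations $\rho(x)$. These live on smaller products, because $T\ne\emptyset$.
\end{proof}

Theorem~\ref{t:main} reduces two comparison problems, in each codimension, to
an explicit finite list of moduli spaces. The second one asks whether Lee's
algorithm, in the form of \cite{FSZ}, produces only equations valid in Chow.

\begin{corollary}
Fix $k\ge1$, and consider either of the following properties of $(g,n)$.
\begin{enumerate}
\item[(i)] $R^j(\Mbar_{g,n})\to H^{2j}(\Mbar_{g,n})$ is injective for all
$j\le k$.
\item[(ii)] For all $j\le k$, a class in $R^j(\Mbar_{g,n})$ which pairs to zero
with all tautological classes is zero.
\end{enumerate}
If the property holds whenever $g<3k$ and $n\le2k+1$, then it holds for all
$(g,n)$.
\end{corollary}

\begin{proof}
Use induction on $3g-3+n$. The cases $j=0$ and $j\ge3g-3+n$ are clear, as the
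top tautological group is $\QQ$ \cite{GV}. Let $E$ lie in the kernel in
question. By \eqref{e:pull}, each boundary restriction of $E$ comes from a
tensor product of tautological groups of smaller spaces. It lies in the
corresponding kernel there, so it vanishes by induction. Now apply
Theorem~\ref{t:main}.
\end{proof}

\begin{remarks*}
(i) The bound in Theorem~\ref{t:gen} is sharp for every $k\ge1$. In genus
$3k-1$, the Faber--Zagier relation of codimension $k$ extends to a tautological
equation on $\Mbar_{3k-1}$ \cite{PPZ,J}. It contains $\kappa_1^k$ with nonzero
coefficient, so it is not induced from the boundary.

(ii) We do not claim that the bounds in Theorem~\ref{t:main} are sharp.
However, the formal statement behind the first bound, Proposition~\ref{p:Phi},
fails in genus $3k-1$ by (i). To go further one has to control the new
equations themselves.
\end{remarks*}

\appendix

\section{Test classes for $\psi^l$ and $\kappa_l$}

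\begin{proposition} \label{p:A}
For $l\ge1$, the monomial $\psi_1^l$ is detected on $\Mbar_{c(l),2}$ and on
$\Mbar_{c(l),1}$, and $\kappa_l$ is detected on $\Mbar_{l+2,1}$ and on
$\Mbar_{l+2,0}$. The detecting classes can be chosen with support on the
boundary.
\end{proposition}

\begin{proof}
The formal classes of codimension $l$ and order at most $2$ are spanned by the
$\psi_i^l$ and the one-edge graphs decorated by $\gamma_l$. In order at most
$3$ there is one more class, $\kappa_l$. We must separate the given monomial
from the other members of the relevant list.

Put $\Lambda=\lambda_g\lambda_{g-1}$. This class is supported on the boundary
\cite{Lo}, and it vanishes on all boundary divisors except those with a
rational tail \cite{F}. Scale it so that
$\int_{\Mbar_{g,1}}\Lambda\psi_1^{g-1}=1$, which is possible by \cite{F}.
Faber's intersection formula, proved in \cite{GeP,Gi}, gives
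\[
 \la a,b\ra:=\int_{\Mbar_{g,2}}\Lambda\,\psi_1^a\psi_2^b
 =\frac{(2g-1)!!}{(2a-1)!!\,(2b-1)!!},\qquad a+b=g .
\]
The class $\Lambda$ itself detects $\psi_1^l$ on $\Mbar_{l+1,1}$ and $\kappa_l$
on $\Mbar_{l+2,0}$.

On $\Mbar_{l+1,2}$ we use $\Lambda\psi_1$ and $\Lambda\psi_2$, as in
\cite{BSZ}, and pair them with $\psi_1^l,\psi_2^l$. On $\Mbar_{l+2,1}$ we pair
$\Lambda\psi_1$ and $\Lambda\kappa_1$ with $\psi_1^l,\kappa_l$. All four test
classes vanish on every boundary divisor. The two matrices are
\[
 \begin{pmatrix}1&2l+1\\2l+1&1\end{pmatrix},\qquad
 \begin{pmatrix}1&u\\v&u+v-1\end{pmatrix},
\]
where $u=\la1,l+1\ra=2l+3$ and $v=\la l,2\ra=(2l+3)(2l+1)/3$. For the last
entry, use the string equation and the fact that $\psi_2^2\psi_3^{l+1}$ pushes
forward to $\kappa_1\kappa_l+\kappa_{l+1}$. The determinants are
$1-(2l+1)^2$ and $-(u-1)(v-1)$, and both are nonzero.

It remains to treat $\psi_1^2$ in genus two. Here $\gamma_2=\psi-\psi'$ is
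antisymmetric, so the graph with a loop does not occur. Let $G_1,G_2,G_3$ be
the push-forwards of $\psi-\psi'$ from the separating divisors of
$\Mbar_{2,2}$, with $\psi$ on the side containing the point $1$. The genus and
markings of that side are $(1,\{1\})$, $(1,\{1,2\})$ and $(0,\{1,2\})$
respectively. Consider two surfaces mapping to the boundary:
\[
 Y_1=\Mbar_{1,\{1,*\}}\times\{\mathrm{pt}\},\qquad
 Y_2=\Mbar_{0,\{1,a,b,c,d\}}\times\Mbar_{0,\{2,c',d'\}} .
\]
In $Y_1$, a fixed elliptic curve carrying the point $2$ is attached at $*$.
In $Y_2$, we glue $a$ to $b$, $c$ to $c'$ and $d$ to $d'$. Formula
\eqref{e:pull} gives
\[
\begin{array}{c|ccccc}
 &\psi_1^2&\psi_2^2&G_1&G_2&G_3\\ \hline
 24\,Y_1&1&0&-1&-1&0\\
 Y_2&1&0&1&1&0
\end{array}
\]
On $Y_1$, the class $G_1$ restricts to $-\psi_*^2$, and $G_2$ gives $-\psi'$ on
the divisor of elliptic tails. On $Y_2$, the classes $G_1$ and $G_2$ give a
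$\psi$-class on the divisors $\{1,a,b\,|\,c,d\}$ and $\{1,c,d\,|\,a,b\}$.
So $\frac12(24Y_1+Y_2)$ detects $\psi_1^2$.

After forgetting the point $2$, there is one separating divisor. Its class
takes the values $-2$ on $24Y_1$ and $2$ on $Y_2$, while $\psi_1^2$ still takes
the values $1$ and $1$. Hence the same combination works on $\Mbar_{2,1}$.
\end{proof}

\end{document}
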